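\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand\m{\mathrm m}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\A{\mathbb A}
\newcommand\eps{\varepsilon}
\newcommand\Fr{\mathrm{Fr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On Boyd's Mahler measure conjectures over~function~fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue over $\F_q(t)$ of Boyd's relation between Mahler measures and $L$-values, as an identity of Laurent series, for every polynomial in any number of variables. For Boyd's elliptic family and Bosman's genus~2 family the rational factor is non-zero and integral away from~$6$. Its $\ell$-adic valuations obey the Cohen--Lenstra law when the characteristic and then the degree grow.
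\end{abstract}

\maketitle

\section{Introduction}

Following a prediction of Deninger \cite{Den}, Boyd \cite{Boy} found numerically that the logarithmic Mahler measure of
$$
P_k(x,y)=(x+1)y^2+(x^2+kx+1)y+x^2+x,\qquad k\in\Z,
$$
satisfies
\begin{equation}\label{boyd}
L'(E_k,0)=n_k\,\m(P_k),\qquad n_k\in\Q^\times,
\end{equation}
whenever $E_k:P_k=0$ is an elliptic curve. He also noticed that $n_k$ is nearly always an integer. Many other families behave alike, among them $k+x+1/x+y+1/y$ and the genus~2 family
$$
Q_k(X,Y)=Y^2+(X^4+kX^3+2kX^2+kX+1)Y+X^4
$$
studied by Bosman. Bertin and Zudilin \cite{BZ} proved that
\begin{equation}\label{bz}
\m(Q_k)=\m(P_{2-k})\quad\text{for real }k\le-1,
\end{equation}
and they record Bosman's question of why formulae like \eqref{boyd} should hold at all.

Only finitely many cases of \eqref{boyd} are known (see \cite{RV,Mel,RZ}), and their proofs depend on complex multiplication or on modular units. The numbers $n_k$ have recently been studied by experiment \cite{ABLR,Rog}. For $k+x+1/x+y+1/y$ and a prime $\ell\ge5$, the data of \cite{ABLR} show that $v_\ell(n_k)=r\ge1$ with frequency close to $\ell^{-r}$.

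We do not prove any new case of \eqref{boyd} over $\Q$. We show that when $\Z$ is replaced by $A=\F_q[t]$, of characteristic $p$, the identity, the integrality and a law for the valuations all become theorems. The identity then holds for a single reason, common to all polynomials.

Let
$$
G=t^{\Z_p}\times\bigl(1+t^{-1}\F_q[[t^{-1}]]\bigr).
$$
This is a compact torsion-free $\Z_p$-module, which we write additively. For $f\in\F_q((1/t))^\times$, let $\log f\in G$ be the class of $f$ divided by its leading coefficient. A polynomial $P\in A[x_1^{\pm1},\dots,x_n^{\pm1}]$ of degree $d$ in $t$ has a unique factorisation
\begin{equation}\label{fact}
P=P_0(x)\,t^d\prod_{i\ge1}\,\prod_{u\in\Z^n}(1-c_{i,u}x^ut^{-i}),
\end{equation}
where each $\sum_uc_{i,u}x^u$ belongs to $\F_q((x_1))\cdots((x_n))$. Imitating Jensen's formula, we discard the factors with $u\ne0$ and put
$$
\m(P)=\log\Bigl(t^d\prod_{i\ge1}(1-c_{i,0}t^{-i})\Bigr)\in G.
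$$
For example, if $k\in A$ is non-constant, then $\m(P_k)=\log M(k)$, where
$$
M(k)=k-\frac3k+\frac4{k^2}-\frac{18}{k^3}+\cdots\in\Z((1/k))
$$
is the series that gives the exponential of the classical measure for real $k>6$.

Let $Z$ be the hypersurface $P=0$ in $\mathbb T=\mathbb G_m^n\times\A^1$. A closed point $z$ of $\mathbb T$ with $t$-coordinate $\tau$ has the norm $\mathrm Nz=\prod_{0\le i<\deg z}(t-\tau^{q^i})\in A$. Define the formal Dirichlet series
$$
\zeta_Z(s)=\prod_{z\in Z}(1-\mathrm Nz^{-s})^{-1},\qquad
L_P(s)=\zeta_Z(s)^{(-1)^{n-1}}=\sum_fa(f)f^{-s},
$$
where $f$ runs over the monic polynomials. For any such series we put
$$
L(0)=\sum_fa(f)\in\Z_p,\qquad L'(0)=-\sum_fa(f)\log f\in G,
$$
with the terms grouped by degree.

\begin{theorem}\label{th1}
Let $P\in A[x_1^{\pm1},\dots,x_n^{\pm1}]$ have positive degree in $t$. Then both series converge, $L_P(0)=0$, and
$$
L_P'(0)=c\,\m(P)\quad\text{for some }c\in\Q.
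$$
The number $c$ is $p$-integral if $\partial P/\partial t\ne0$. It is non-zero if $P=k(t)-F(x)$ is non-degenerate with respect to its Newton polytope, and the polytope of $F$ has primitive vertices and contains the origin in its interior.
\end{theorem}

The degree of the two sides determines $c$. The content of the theorem is that the remaining infinitely many coefficients agree as well.

For non-constant $k\in A$, let $L(E_k,s)=\sum a(f)f^{-s}$ be the usual Euler product over the primes of $A$. Let $\mathcal L(E_k,T)\in\Z[T]$ be the complete Hasse--Weil $L$-function of $E_k$ over $\F_q(t)$, and put
$$
n_k=\mathcal L(E_k,1)/\deg k.
$$

\begin{theorem}\label{th2}
Let $p\ge5$. For every non-constant $k\in A$ we have $n_k\ne0$ and
$$
L'(E_k,0)=n_k\,\m(P_k)=n_k\,\m(Q_{2-k}).
$$
If $k'\ne0$, then $n_k\in\Z[1/6]$. The assertions about $P_k$ also hold for $k+x+1/x+y+1/y$ and its elliptic curve.
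\end{theorem}

For monic $k$ with $k'\ne0$ this reads $\prod_ff^{-a(f)}=M(k)^{n_k}$.

\begin{theorem}\label{th3}
Fix a prime $\ell\ge5$ and an integer $r\ge0$. For the family $P_k$, let $\mu(d,p)$ be the proportion of monic $k\in\F_p[t]$ of degree $d$ with $v_\ell(n_k)=r$. Then
$$
\lim_{\substack{d\to\infty\\ \ell\nmid d}}\ \limsup_{\substack{p\to\infty\\ p\not\equiv\pm1\ (\ell)}}
\Bigl|\mu(d,p)-\ell^{-r}\prod_{i>r}(1-\ell^{-i})\Bigr|=0.
$$
\end{theorem}

For $n=1$, Theorem~\ref{th1} is of the type of the refined class number formulae of Gross \cite{Gro} and Hayes \cite{Hay}. P\'al \cite{Pal} studied a multiplicative regulator on $K_2$ of Mumford curves. He and Kondo--Yasuda \cite{KY} related symbols of Drinfeld modular units to the rational leading terms of $L$-functions. Non-archimedean Mahler measures go back to Besser and Deninger \cite{BD}.

Our main tool is Dwork's trace formula \cite{Dwo}, applied to the complement of a hypersurface as in \cite{Rei,BV}. The proof of Theorem~\ref{th3} follows the method of large monodromy and moments \cite{Ach,Hal,EVW}.

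\section{The Mahler measure as a constant term}

The factorisation \eqref{fact} is found recursively in $i$. It exists over any commutative ring in which the lowest coefficient of $P_0$ is invertible, and it commutes with ring homomorphisms. Over a torsion-free ring, taking formal logarithms gives
\begin{equation}\label{ct}
\prod_{i\ge1}(1-c_{i,0}t^{-i})=\exp\CT_x\log\frac{P}{P_0t^d},
\end{equation}
where $\CT_x$ is the constant term in $x$.

Let $W$ be the ring of Witt vectors of $\F_q$, let $W_m=W/p^m$, and write $[\tau]$ for the Teichm\"uller lift of $\tau$.

\begin{lemma}\label{lem1}
There are continuous homomorphisms $s_j\colon G\to W$, $j\ge0$, with the following properties.

\textup{(a)} If $g\in t^e(1+t^{-1}W[[t^{-1}]])$ and $tg'/g=\sum_{J\ge0}\pi_Jt^{-J}$, then the reduction $\bar g$ satisfies $s_j(\log\bar g)\equiv\pi_{jq^m}\pmod{p^m}$.

\textup{(b)} For monic $f\in A$ we have $s_j(\log f)=\sum_{f(\tau)=0}[\tau]^j$, with roots counted by multiplicity. In particular, $s_0=\deg$.

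\textup{(c)} Together the $s_j$ embed $G$ as a closed subgroup of $\prod_{j\ge0}W$.
\end{lemma}

\begin{proof}
Write $g=t^e\prod(1-c_it^{-i})$. Then $\pi_0=e$ and $\pi_J=\sum_{i\mid J}ic_i^{J/i}$ for $J\ge1$. Modulo $p^{1+v_p(J)}$ this sum depends only on the $c_i$ modulo $p$. Since $c_i^q\equiv c_i$, and since a divisor $i$ of $qJ$ that does not divide $J$ has $v_p(i)>v_p(J)$, we get
\begin{equation}\label{ghost}
\pi_{qJ}\equiv\pi_J\pmod{p^{1+v_p(J)}}.
\end{equation}
Hence $\lim_m\pi_{jq^m}$ exists and is a continuous homomorphic function of $\bar g$. This defines $s_j$ and proves (a). For (b), use the lift $\prod(t-[\tau])$.

If all the $s_j$ vanish at $\log\bar g$, then $\deg\bar g=0$, and $\bar g'=0$ by \eqref{ghost}. So $\bar g$ is the $p$th power of an element with the same property, and by iteration $\bar g=1$. As $G$ is compact, (c) follows.
\end{proof}

Lift $P$ to $W$ without changing its support, and keep the letter $P$ for the lift. On $W((x_1))\cdots((x_n))((1/t))$ consider the operator and the functional
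$$
\psi\Bigl(\sum b_{u,i}x^ut^i\Bigr)=\sum b_{qu,qi}x^ut^i,\qquad
\rho\Bigl(\sum b_{u,i}x^ut^i\Bigr)=b_{0,0}.
$$
Clearly $\rho\psi=\rho$ and $\psi\bigl(g(x^q,t^q)h\bigr)=g\,\psi(h)$.

\begin{lemma}\label{lem2}
Put $\omega_0=t(\partial P/\partial t)/P$ and $\omega=\psi^m\omega_0$. Then $\omega\equiv\omega_0\pmod p$, and
$$
\psi\omega\equiv\omega,\qquad \rho(t^j\omega)\equiv s_j(\m(P))\pmod{p^m}\quad\text{for all }j\ge0.
$$
\end{lemma}

\begin{proof}
By \eqref{fact} over $W$,
$$
\omega_0=d+\sum_{J\ge1}\pi_J(x)t^{-J},\qquad \pi_J(x)=\sum_{i\mid J}\sum_ui\,(c_{i,u}x^u)^{J/i}.
$$
The argument for \eqref{ghost} gives $\pi_{qJ}(x)\equiv\pi_J(x^q)\pmod{p^{1+v_p(J)}}$. Therefore $\psi^{e+1}\omega_0\equiv\psi^e\omega_0\pmod{p^{e+1}}$ for all $e\ge0$. Finally, $\rho(\omega)=d$ and $\rho(t^j\omega)=\CT_x\pi_{jq^m}$ for $j\ge1$. Only $u=0$ contributes to this constant term, so Lemma~\ref{lem1}(a) applies.
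\end{proof}

\section{The $L$-series as a determinant}

Let $\eps^2=0$. For a Dirichlet series $D=\sum a(f)f^{-s}$ put
$$
D^{(j)}(T)=\sum_fa(f)\bigl(1+\eps s_j(\log f)\bigr)T^{\deg f}\in W[\eps][[T]].
$$
The map $D\mapsto D^{(j)}$ is a ring homomorphism.

Fix $m$ and put $\nu=p^m$. Let $V_0$ be the $W$-span of the monomials $x^ut^i$ with $\max_l|u_l|\le b$ and $1\le i\le b$. Let $V$ be the reduction of $P^{-\nu}V_0$ modulo $p^m$. It is a free $W_m$-module of finite rank.

\begin{lemma}\label{lem3}
If $b$ is large in terms of $P$, $m$ and $j$, then $\psi$ and $\psi\circ t^j$ preserve $V$, and
$$
L_P^{(j)}(T)\equiv U_j(T)\det\bigl(1-T\psi\circ(1+\eps t^j)\bigm|V[\eps]\bigr)\pmod{p^m},
$$
where $U_j$ is a unit of the polynomial ring $W_m[\eps][T]$. The series $\zeta_{\mathbb T}^{(j)}$ also reduces to such a unit, for every $n\ge0$.
\end{lemma}

\begin{proof}
Put $h=P^{(q-1)\nu}(1+\eps t^j)$, and let $b\ge1$ bound the absolute values of all exponents in $h$. Then $\Psi=\psi\circ h$ preserves $V_0[\eps]$. Let $\Psi_0$ be the operator $\psi\circ h(x,0)$ on the span of the $x^u$ with $\max_l|u_l|\le b$.

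We have $\Psi^r=\psi^r\circ h_r$, where $h_r=\prod_{i<r}h(x^{q^i},t^{q^i})$. So $\tr\Psi^r$ is the sum of those coefficients of $h_r$ whose exponents are all divisible by $q^r-1$, the exponent of $t$ being positive. Similarly, $\tr\Psi_0^r$ collects those with exponent of $t$ equal to zero. Orthogonality of characters gives
$$
\sum_{z\in\mathbb T(\F_{q^r})}h_r([z])=(q^r-1)^{n+1}\tr\Psi^r+q^r(q^r-1)^n\tr\Psi_0^r.
$$
Multiply by $T^r/r$, sum over $r$ and exponentiate. With $z$ now running over closed points, we obtain
\begin{equation}\label{trace}
\prod_z\bigl(1-h_{\deg z}([z])T^{\deg z}\bigr)^{-1}=\det(1-T\Psi)^{(-1)^n}\,\Pi(T).
\end{equation}
Here $\Pi$ is a finite product of factors $\det(1-q^iT\Psi)^{\pm1}$ and $\det(1-q^iT\Psi_0)^{\pm1}$ with $i\ge1$. Modulo $p^m$ these are units of $W_m[\eps][T]$.

The product $\prod_{i<\deg z}P([z]^{q^i})$ reduces modulo $p$ to the norm of $P(z)$, which lies in $\F_q$. Hence, modulo $p^m$, the number $h_{\deg z}([z])$ is $0$ for $z\in Z$ and is $1+\eps s_j(\log\mathrm Nz)$ otherwise. The left-hand side of \eqref{trace} therefore reduces to $(\zeta_{\mathbb T}/\zeta_Z)^{(j)}$. Since $P(x^q,t^q)^\nu\equiv P^{q\nu}$, division by $P^\nu$ turns $\Psi$ into $\psi\circ(1+\eps t^j)$ on $V[\eps]$.

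It remains to apply \eqref{trace} with $P=1$. As $\psi$ is nilpotent on $V_0$, we then have $\det(1-T\Psi)\equiv1\pmod\eps$. So $\zeta_{\mathbb T}^{(j)}$ is a unit.
\end{proof}

\section{Comparison}

\begin{lemma}\label{lem4}
Let $B$ be an endomorphism of a free module of finite rank over a local ring. Suppose that $B\omega=0$ and $\rho B=0$ for a vector $\omega$ and a functional $\rho$, both non-zero modulo the maximal ideal. Then there is a scalar $\gamma$ such that
$$
\det(B+\eps C)=\eps\gamma\,\rho(C\omega)\quad\text{for every endomorphism }C.
$$
\end{lemma}

\begin{proof}
Take $\omega$ as the first basis vector of the source and $\rho$ as the first coordinate of the target. The first row and the first column of $B$ vanish. So only the corner entry of $C$ contributes to the determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
By Lemma~\ref{lem3}, every $L_P^{(j)}$ is a polynomial modulo every $p^m$. With Lemma~\ref{lem1}(c), this gives the convergence. The series $\sum a(f)T^{\deg f}$ is a rational function over $\Q$ \cite{Dwo} and converges for $|T|_p\le1$. Hence
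$$
c=-\frac1d\sum_fa(f)\deg f
$$
is rational.

Suppose that $\partial P/\partial t\ne0$ in characteristic $p$, and fix $m$ and $j$. For large $b$ the element $\omega_0$ lies in $V$, hence so does $\omega$. By Lemma~\ref{lem2}, $\omega$ is fixed by $\psi$ and is non-zero modulo $p$. The functional $\rho$ takes the value $1$ on $V$, namely at the leading monomial term of $P^\nu$ divided by $P^\nu$.

Put $T=1$ in Lemma~\ref{lem3}, and apply Lemma~\ref{lem4} with $B=1-\psi$ and $C=-\psi\circ t^i$ for $i=0$ and $i=j$. The units $U_0$ and $U_j$ agree modulo $\eps$. So $L_P(0)\equiv0$, and for one and the same $\gamma\in W$,
$$
cd\equiv\gamma d,\qquad s_j(L_P'(0))\equiv\gamma\,s_j(\m(P))\pmod{p^m}.
$$
The first congruence, for large $m$, shows that $c$ is $p$-integral. Eliminating $\gamma$ and letting $m\to\infty$ gives $s_j(L_P'(0))=c\,s_j(\m(P))$. The identity now follows from Lemma~\ref{lem1}(c).

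If $\partial P/\partial t=0$, write $P=P^*(x,t^p)$, and let $\sigma$ be the endomorphism of $G$ given by $t\mapsto t^p$. The map $(x,t)\mapsto(x,t^p)$ is a bijection $z\mapsto z^*$ between the closed points of the two hypersurfaces, and $(\mathrm Nz)^p=(\mathrm Nz^*)(t^p)$. Thus $pL_P'(0)=\sigma L_{P^*}'(0)$ and $\m(P)=\sigma\m(P^*)$, and we conclude by induction on $d$.

For the last assertion we use toric compactifications, as in \cite{DK}. Let $e(Y)$ be the order of the pole at $T=1$ of the usual zeta function of a variety $Y$. It is additive in $Y$. By the Weil conjectures $e(Y\times\A^1)=0$, so that $e(Y\times\mathbb G_m)=-e(Y)$. Also $e(Y)=1$ when $Y$ is smooth, projective and geometrically connected.

For a face $\Gamma$ of the Newton polytope $\Delta$ of $P$, let $e_\Gamma$ be the value of $e$ on the zero set of the face polynomial in $\mathbb G_m^{\dim\Gamma}$. By non-degeneracy, this zero set has a smooth closure in a suitable smooth projective toric variety. Stratifying the closure by orbits gives
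$$
\sum_{\Gamma'\subseteq\Gamma}e_{\Gamma'}=N_\Gamma,
$$
where $N_\Gamma$ is $0$ for a vertex, the number of irreducible factors for an edge, and $1$ otherwise.

Now $\Delta$ is a pyramid whose base $\Delta_0$ corresponds to $t=0$. M\"obius inversion yields
$$
e(Z)=e_\Delta+e_{\Delta_0}=\sum_{\Gamma\ni\,\text{apex}}(-1)^{n+1-\dim\Gamma}N_\Gamma.
$$
The edges through the apex have lattice length $1$, so $N_\Gamma=1$ in this sum except at the apex itself. Hence $e(Z)=(-1)^n$. This means that $\sum a(f)T^{\deg f}$ has a simple zero at $T=1$, so $c\ne0$.
\end{proof}

\section{Boyd's and Bosman's families}

By \eqref{ct}, a pencil $kF_0+F_1$ over $\Z$, in which $F_0$ has lowest coefficient $1$, has measure $\log M(k)$ for non-constant $k\in A$, where
$$
M(\kappa)=\kappa\exp\CT_x\log\Bigl(1+\frac{F_1}{\kappa F_0}\Bigr)\in\kappa+\Z[[1/\kappa]].
$$
Write $M_P$ and $M_Q$ for the series of our two families.

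\begin{lemma}\label{lem5}
We have $M_Q(\kappa)=-M_P(2-\kappa)$. Hence $\m(Q_{2-k})=\m(P_k)$ in $G$.
\end{lemma}

\begin{proof}
Let $\kappa$ be real, negative and large in absolute value. The classical measure of $P_{2-\kappa}$ is $\log|M_P(2-\kappa)|$. By \eqref{bz}, it suffices to show that the classical measure of $Q_\kappa$ is $\log|M_Q(\kappa)|$. With $w=X+1/X$,
$$
\frac{Q_\kappa(X,X^2Y)}{X^4Y}=Y+\frac1Y+B(X),\qquad B(X)=w^2+\kappa(w+2)-2.
$$
For $\beta\in[-2,2]$, the equation $B=\beta$ has one root $w$ in $[-2,2]$ and another in $[|\kappa|-2,\infty)$. So $B$ omits $[-2,2]$ on the annulus $1/3<|X|<1$. The mean of $\log|Y+1/Y+B(X)|$ over $|Y|=1$ is therefore harmonic on the annulus, and it is continuous up to $|X|=1$.

The average of this function over $|X|=r$ is thus affine in $\log r$. For $r$ near $1/2$ we may factor out $\kappa(1+X)^2/X$ and expand the logarithm, which gives the value $\log|M_Q(\kappa)|-\log r$. Now let $r\to1$.
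\end{proof}

For $p\ge5$, the pencil $P_\kappa=0$ is the semistable elliptic modular surface of level $6$. Its singular fibres have types $I_1$, $I_3$, $I_2$ and split $I_6$, at $\kappa=-6$, $2$, $3$ and $\infty$. Every finite fibre is obtained from the curve in $\mathbb G_m^2$ by adding six rational points. For $\kappa+x+1/x+y+1/y$ the types are $I_1$, $I_2$, $I_1$ and split $I_8$, at $-4$, $0$, $4$ and $\infty$, and four points are added. The rest of this section applies to both pencils.

Let $\ell\ge5$, $\ell\ne p$. Let $\mathcal V$ be the $\Z_\ell$-sheaf formed by $H^1$ of the smooth fibres, and $\mathcal F$ its direct image on $\A^1$.

\begin{lemma}\label{lem6}
The geometric monodromy group of $\mathcal V/\ell$ is $SL_2(\F_\ell)$.
\end{lemma}

\begin{proof}
The group contains a transvection, so it suffices to prove that it is irreducible. An invariant line in the $\ell$-torsion would be the subgroup $\mu_\ell$ of the Tate curve at all four bad places. Dividing by it would raise the degree of the discriminant from $12$ to $12\ell$. But an isogeny of degree prime to $p$ preserves this degree.
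\end{proof}

Put $H=H^1_c(\A^1,\mathcal F)$ and $H_k=H^1_c(\A^1,k^*\mathcal F)$, with cohomology taken over $\overline\F_q$. These modules are free, because $\mathcal F/\ell$ has no sections supported at points. The local monodromies are unipotent, so the stalks of $k^*\mathcal F$ are still the inertia invariants. The trace formula gives
\begin{equation}\label{groth}
\sum_fa(f)T^{\deg f}=\det(1-T\Fr\mid H_k)=(1-T)\mathcal L(E_k,T).
\end{equation}
An Euler characteristic count shows that $H\cong\Z_\ell$, and then $\Fr=1$ on $H$ by \eqref{groth} with $k=t$. The pull-back $k^*\colon H\to H_k$ and the trace $k_*\colon H_k\to H$ satisfy $k_*k^*=d$, where $d=\deg k$.

\begin{lemma}\label{lem7}
If $k'\ne0$, then $k^*$ and $k_*$ are both non-zero modulo $\ell$.
\end{lemma}

\begin{proof}
The cokernel of $k^*$ embeds in $H^1_c$ of $\mathcal F\otimes(k_*\Z_\ell/\Z_\ell)$. This group is torsion-free, again because the reduced sheaf has no sections supported at points. The claim for $k^*$ follows.

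The trace $\mathcal F\otimes k_*\Z_\ell\to\mathcal F$ is onto outside a finite set. So $k_*$ is onto as soon as $H^2_c$ of its kernel vanishes. Let $\Sigma$ be the geometric generic fibre of $k$, and $D^0$ the group of divisors of degree zero on $\Sigma$. By Nakayama's lemma, it suffices to exclude a non-zero homomorphism $\phi\colon D^0\to(\mathcal V/\ell)^\vee=\F_\ell^2$ that commutes with geometric monodromy.

Given such a $\phi$, fix $\sigma_0\in\Sigma$. The rule $g\cdot v=gv+\phi(g\sigma_0-\sigma_0)$ defines an affine action on $\F_\ell^2$, with image $\Gamma$, say. The map $\sigma\mapsto\phi(\sigma-\sigma_0)$ sends $\Sigma$ onto a $\Gamma$-orbit $O$. By irreducibility $O$ spans the plane affinely, so $\Gamma$ acts faithfully on $O$.

Since $k$ is a polynomial, the inertia group at $\infty$ is transitive on $\Sigma$, hence on $O$. Its image in $\Gamma$ consists of unipotent $3\times3$ matrices. This image is cyclic because $\ell\ne p$, and so has order at most $\ell$. Thus $|O|=\ell$ and $\ell^2\nmid|\Gamma|$. By Lemma~\ref{lem6}, $\Gamma$ contains no non-trivial translation and is isomorphic to $SL_2(\F_\ell)$. The unique fixed point of its central involution is then fixed by all of $\Gamma$. So the orbits have sizes $1$ and $\ell^2-1$, a contradiction.
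\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
By the description of the fibres, $L(E_k,s)/L_{P_k}(s)$ is a finite product of integer powers of $\zeta_{\A^1}$, of $\zeta_{\mathbb G_m\times\A^1}$, and of factors $1-q^{\deg f}f^{-s}$ with $\deg f\ge1$. The last ones come from the reducible fibres. All these factors give units of $W_m[\eps][T]$. So Lemma~\ref{lem3} and the proof of Theorem~\ref{th1} apply to $L(E_k,s)$.

Hence $L'(E_k,0)=c\,\m(P_k)$, and $c$ is $p$-integral if $k'\ne0$. Taking degrees and using \eqref{groth}, we find $c=n_k$. The zeros of $\mathcal L(E_k,T)$ have absolute value $1/q$ by Deligne's theorem, so $n_k\ne0$. Lemma~\ref{lem5} gives the formula for $Q_{2-k}$.

Finally, let $k'\ne0$ and $\ell\ge5$, $\ell\ne p$. By Lemma~\ref{lem7}, we may apply Lemma~\ref{lem4} to $H_k$ with $B=1-\Fr$, $C=\Fr$, $\omega=k^*(1)$ and $\rho=k_*$. In view of \eqref{groth}, this gives $\mathcal L(E_k,1)=\gamma d$ with $\gamma\in\Z_\ell$.
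\end{proof}

\section{The distribution of Boyd's numbers}

Now take the family $P_k$ and suppose that $\ell\nmid6d$. Let $\mathcal P$ be the space of monic $k$ of degree $d$ for which $(k+6)(k-2)(k-3)$ is squarefree.

For any $k$ of degree $d$, the sheaf $k^*\mathcal V/\ell$ still has monodromy $SL_2(\F_\ell)$. Indeed, $k$ is totally ramified at $\infty$, and the inertia there has image of order $\ell$, which is prime to $d$. For $k\in\mathcal P$, moreover, all local monodromies at bad places are non-trivial modulo $\ell$. By Poincar\'e duality (compare \cite{Hal}),
$$
\Lambda_k=H^1(\mathbb P^1,j_*k^*\mathcal V)=H_k/k^*H
$$
is then a unimodular quadratic $\Z_\ell$-lattice of rank $3d-3$; here $j$ is the inclusion of the smooth locus. These lattices form a lisse sheaf on $\mathcal P$ over $\Z[1/6\ell d]$. For $k\in\mathcal P(\F_p)$,
\begin{equation}\label{nk}
d\,n_k=\det(1-pg_k),\qquad g_k=p^{-1}\Fr\in O(\Lambda_k).
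\end{equation}
Write $\Omega$ for the common kernel of the determinant and the spinor norm.

\begin{lemma}\label{lem8}
For $d\ge5$, the monodromy group of $\Lambda_k$ over $\mathcal P(\mathbb C)$ has closure containing $\Omega(\Lambda_k)$.
\end{lemma}

\begin{proof}
Since $\ell\ge5$, a closed subgroup of $\operatorname{Spin}(\Lambda_k)$ that maps onto $\operatorname{Spin}(\Lambda_k/\ell)$ is the whole group \cite[Theorem~1.3]{Vas}. So it suffices to treat the monodromy group $\Gamma$ of $\Lambda_k/\ell$. We view this space as the homology of the punctured $t$-line with coefficients in $k^*\mathcal V/\ell$, taken in its image in locally finite homology.

Choose a general $k$ with a critical value $c$ in the upper half-plane. Join $c$ within that half-plane to $\kappa_1=-6$, $\kappa_2=3$, $\kappa_3=2$ by arcs that meet only at $c$ and avoid the other critical values. The fibre at $\kappa_i$ has type $I_i$; let $\delta_i$ be its primitive vanishing cycle. The $i$th arc lifts to a path through the critical point joining two roots of $k-\kappa_i$. With the coefficient $\delta_i$, this path defines a class $\gamma_i$.

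The three paths cross transversally at the critical point and nowhere else. To compute $\gamma_i^2$, close each end of the path by a small loop carrying a vector $v$ with $(T_i-1)v=\delta_i$, where $T_i$ is the local monodromy. Then $\langle v,\delta_i\rangle=\pm1/i$, with the same sign at all ends. So, up to a common sign,
$$
\gamma_i^2=2/i,\qquad \gamma_i\cdot\gamma_j=\pm\langle\delta_i,\delta_j\rangle\quad(i\ne j).
$$
The half-plane is uniformised by the ideal quadrilateral for $\Gamma_0(6)$ with vertices $\infty$, $1/2$, $1/3$, $0$, of widths $1$, $3$, $2$, $6$. We may thus take $\delta_1=(1,0)$, $\delta_2=(1,3)$, $\delta_3=(1,2)$, and
\begin{equation}\label{angles}
\frac{4(\gamma_i\cdot\gamma_j)^2}{\gamma_i^2\gamma_j^2}=18,\ 12,\ 6
\quad\text{for}\quad(i,j)=(1,2),\ (1,3),\ (2,3).
\end{equation}

Moving $c$ around $\kappa_i$ produces a half twist along the $i$th path. It reverses $\gamma_i$ and changes every class by a multiple of $\gamma_i$, so it is the reflection in $\gamma_i$. The space $\mathcal P$ is the complement of three irreducible hypersurfaces in affine space, and these three loops are their meridians. Hence $\Gamma$ is generated by the reflections in the vectors of the three orbits $\Gamma\gamma_i$, which we call roots.

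The roots span $\Lambda_k/\ell$. To see this, pull $\mathcal F/\ell$ back to $\A^2$ by $(t,\lambda)\mapsto k(t)+\lambda$. After a change of variables, $H^3_c$ of this sheaf is $H/\ell$, of dimension one. By the Leray spectral sequence over the $\lambda$-line, it is also the space of coinvariants of $H_{k+\lambda}/\ell$. The trace is therefore the only invariant functional up to scalars, and it does not vanish on $k^*H/\ell$. So $\Lambda_k/\ell$ has no coinvariants, as claimed.

Join two roots when they are not orthogonal. Each component of the resulting graph is stable under $\Gamma$, so the graph is connected by \eqref{angles}. An invariant subspace either contains a root or is orthogonal to all of them. It follows that $\Gamma$ is irreducible.

By the classification of Zalesskii and Sere\v zkin \cite{ZS}, an irreducible orthogonal reflection group over $\F_\ell$, with $\ell\ge5$ and in dimension greater than $8$, either contains $\Omega$ or is a reduction of a Weyl group of type $A$, $B$ or $D$. In the latter case a product of two reflections has order at most $4$. The numbers \eqref{angles} would then lie in $\{0,1,2,4\}$ modulo $\ell$. For $6$ this forces $\ell=5$, but then $18\equiv3$.
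\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Fix $d$. For large $p$, the geometric monodromy modulo $\ell^{r+1}$ is the same as over $\mathbb C$. By Chebotarev's theorem, the classes of the $g_k$ modulo $\ell^{r+1}$ are equidistributed in a coset of this group, with an error $O(p^{-1/2})$. The polynomials outside $\mathcal P$ have proportion $O(1/p)$. By \eqref{nk} and Lemma~\ref{lem8}, we are reduced to the cokernel of $1-pg$, where $g$ is Haar distributed in a coset of $\Omega(\Lambda)$ in $O(\Lambda)$ and $\Lambda$ is unimodular of rank $3d-3$.

Let $S=\bigoplus_{i=1}^s\Z/\ell^{e_i}$ with $e_1\ge\dots\ge e_s\ge1$. A surjection $\phi\colon\Lambda\to S$ is given by pairing with vectors $v_i$, defined modulo $\ell^{e_i}$ and independent modulo $\ell$. If $\phi\circ pg=\phi$, then the condition $p^2\not\equiv1\pmod\ell$ forces
\begin{equation}\label{iso}
v_i\cdot v_j\equiv0\pmod{\ell^{e_j}}\quad\text{for }i\le j.
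\end{equation}
By Hensel's lemma, vectors satisfying \eqref{iso} can be adjusted successively, $v_j$ by a multiple of $\ell^{e_j}$, so that they span a totally isotropic summand. By Witt's theorem, the surjections satisfying \eqref{iso} therefore form a single non-empty $\Omega(\Lambda)$-orbit once the rank is at least $2s+2$. This orbit is stable under $pg$, so $pg$ has on average exactly one fixed point in it.

Thus, for large $d$, the expected number of surjections from $\operatorname{coker}(1-pg)$ onto $S$ is $1$, whatever $p$ and the coset may be. Random finite abelian $\ell$-groups for which all these expectations tend to $1$ converge to the Cohen--Lenstra distribution \cite[Proposition~8.3]{EVW}. That distribution gives $S$ the mass $\prod_{i\ge1}(1-\ell^{-i})/|\operatorname{Aut}S|$. It remains to use Hall's identity
\[
\sum_{|S|=\ell^r}\frac1{|\operatorname{Aut}S|}=\ell^{-r}\prod_{i=1}^r(1-\ell^{-i})^{-1}.\qedhere
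\]
\end{proof}

\section{Conclusion}

Over $\F_q(t)$, Bosman's question has a short answer. Up to a unit, the $L$-series is the characteristic polynomial of an operator that fixes both the logarithmic derivative of $P$ and the constant term functional. Its first variation is then a multiple of the Mahler measure. Neither modularity nor special values of $k$ play any part. We know of no such operator over $\Q$, where \eqref{boyd} remains open.

The congruence excluded in Theorem~\ref{th3} is a real exception. If $p\equiv\pm1\pmod\ell$, then \eqref{nk} shows that $\ell\mid n_k$ whenever $\det(\mp g_k)=-1$, which is a parity condition. Every unit modulo $3$ is $\pm1$. This suggests an explanation for the parity laws that were observed in \cite{ABLR} at the prime $3$.

\end{document}
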